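\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\C}{\bm{C}}
\newcommand{\T}{\bm{T}}
\newcommand{\Leib}{\bm{\varOmega}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\EXP}{\textup{\textbf{EXPTIME}}}
\newcommand{\GenClo}{\textup{\textsf{Gen-clo}}}
\newcommand{\reset}{\mathsf{r}}
\newcommand{\test}{\mathsf{e}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the hardness of the Leibniz hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moraschini's theorem that, for each of the five main classes of the Leibniz hierarchy, deciding whether the logic of a finite reduced matrix belongs to the class is hard for \EXP. One construction serves for all five classes: it yields a matrix whose logic either is algebraizable or has no theorems. We also show that the five problems, and the one for order algebraizable logics, lie in \EXP. For truth-equational logics this had been left open.
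\end{abstract}

\maketitle

\section{Introduction}

In abstract algebraic logic \cite{Cz01,Font16}, a propositional logic is classified by asking whether equivalence can be expressed by formulas, and truth by equations, in its matrix models. The resulting classes form the \emph{Leibniz hierarchy}. The main ones are those of protoalgebraic, equivalential, truth-equational, weakly algebraizable and algebraizable logics, the last being the smallest \cite{BP89}.

How difficult it is to locate a logic in the hierarchy depends on how the logic is presented. For finite Hilbert calculi the problem is undecidable \cite{Mor18}. For finite reduced matrices it is decidable, but Moraschini showed that it is hard for \EXP\ at each of the five levels \cite[Theorem 5.5]{Mor19}. His proof starts from the clone membership problem \cite{BJS99}, which asks whether a given map $h$ is a term function of a given finite algebra $\A$. That problem had earlier been used for hardness results on Maltsev conditions \cite{FV09,Ho13}. The proof in \cite{Mor19}, the only one we know of, has two separate reductions. The first is built on eight copies of $\A$ and is verified through a study of subformula trees. The second handles truth-equational logics, by another analysis of terms and a criterion from \cite{Ra06}.

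The purpose of this paper is to prove the same theorem (Theorem \ref{Thm:Hard}) with one reduction and one short induction. We keep the starting problem, but encode it in the \emph{existence of a theorem}. Our truth values are pairs, thought of as an input and an output, and the designated set is the graph of $h$. Terms in one variable never change the input. Consequently a theorem has to compute $h$, while any term computing $h$ makes the logic algebraizable. Since a logic without theorems lies, trivial cases aside, outside all five classes, the five results follow together. The existence of theorems is a classical decision problem for finite matrices \cite{Ka50}, and it has been used as a source of reductions for non-deterministic ones \cite{CFM24}.

The hardness proof consists of Sections \ref{Sec:Hierarchy}, \ref{Sec:Construction} and \ref{Sec:Hardness}, and uses no result of \cite{Mor19}. The hardness of clone membership, which \cite{Mor19} quotes, is reproved in the Appendix. Section \ref{Sec:Upper} is needed only to pass from hardness to completeness. It also lowers the bound for truth-equational logics from double to single exponential time, which answers \cite[Problem 1]{Mor19}.

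\section{The Leibniz hierarchy}\label{Sec:Hierarchy}

We recall the definitions, for which \cite{Font16} is a general reference. A \emph{matrix} $\pr{\A,F}$ consists of an algebra $\A$ and a set $F\subseteq A$ of \emph{designated} elements. In the logic $\vdash$ that it determines, $\Gamma\vdash\varphi$ means that every assignment in $\A$ sending $\Gamma$ into $F$ also sends $\varphi$ into $F$. We call $\varphi$ a \emph{theorem} if $\emptyset\vdash\varphi$. A \emph{model} of $\vdash$ is a matrix whose logic contains $\vdash$.

The \emph{Leibniz congruence} $\Leib^{\A}F$ is the greatest congruence of $\A$ for which $F$ is a union of blocks. Equivalently \cite[Theorem 4.23]{Font16},
\begin{equation}\label{Eq:Leibniz}
\pr{a,b}\in\Leib^{\A}F\iff \text{for all unary polynomials $g$ of $\A$, }\bigl(g(a)\in F\Leftrightarrow g(b)\in F\bigr).
\end{equation}
The matrix is \emph{reduced} if $\Leib^{\A}F$ is the identity. Factoring a matrix by its Leibniz congruence gives a reduced matrix with the same logic, called its \emph{reduction}.

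In a matrix $\pr{\C,G}$, a set of formulas $\Delta(x,y,\vec z\,)$ \emph{defines} the relation consisting of the pairs $\pr{a,b}$ such that $\Delta(a,b,\vec c\,)\subseteq G$ for all $\vec c$ in $C$. A set of equations $\btau(x)$ \emph{defines} the set of its solutions. A logic is
\begin{itemize}
\item \emph{protoalgebraic} if some $\Delta(x,y,\vec z\,)$ defines $\Leib^{\C}G$ in every model $\pr{\C,G}$;
\item \emph{equivalential} if some $\Delta(x,y)$, without parameters, does so;
\item \emph{truth-equational} if some $\btau(x)$ defines $G$ in every reduced model $\pr{\C,G}$;
\item \emph{weakly algebraizable} if it is protoalgebraic and truth-equational;
\item \emph{algebraizable} if it is equivalential and truth-equational.
\end{itemize}
These are the five \emph{levels} of the hierarchy. Each contains the algebraizable logics, and each consists of logics that are protoalgebraic or truth-equational.

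The next two lemmas are standard; the first is a form of Blok and Pigozzi's criterion for algebraizability \cite{BP89}. In both, $\vdash$ is the logic of a matrix $\pr{\A,F}$.

\begin{Lemma}\label{Lem:Top}
If $\Delta(x,y)$ defines the identity in $\pr{\A,F}$, then it defines the Leibniz congruence in every model of $\vdash$. If in addition some $\btau(x)$ defines $F$ in $\A$, then $\vdash$ is algebraizable.
\end{Lemma}

\begin{proof}
By the hypothesis on $\Delta$, for every formula $\varphi$ we have
\[
\emptyset\vdash\Delta(x,x),\qquad \Delta(x,y),\varphi(x,\vec z\,)\vdash\varphi(y,\vec z\,),\qquad \Delta(x,y),\varphi(y,\vec z\,)\vdash\varphi(x,\vec z\,).
\]
Let $\pr{\C,G}$ be a model. If $\Delta(a,b)\subseteq G$, the last two rules and (\ref{Eq:Leibniz}) give $\pr{a,b}\in\Leib^{\C}G$. Conversely, if $\pr{a,b}\in\Leib^{\C}G$, then $\Delta(a,b)\subseteq G$ because $\Delta(a,a)\subseteq G$.

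If $\btau$ defines $F$, then $x$ is interderivable with $\bigcup_{\varepsilon\approx\delta\in\btau}\Delta(\varepsilon(x),\delta(x))$. In a reduced model $\Delta$ defines the identity, so this says that $\btau$ defines the designated set.
\end{proof}

\begin{Lemma}\label{Lem:Bottom}
If $\emptyset\ne F\ne A$ and $\vdash$ has no theorems, then $\vdash$ is neither protoalgebraic nor truth-equational.
\end{Lemma}

\begin{proof}
Every valid rule has a premise. So $\pr{\bm 1,\emptyset}$ is a reduced model, where $\bm 1$ is the one-element algebra. No set of equations defines $\emptyset$ in $\bm 1$, hence $\vdash$ is not truth-equational. The only set of formulas defining the Leibniz congruence of $\pr{\bm 1,\emptyset}$ is the empty one. In $\pr{\A,F}$ that set defines $A\times A$, which is not $\Leib^{\A}F$. Hence $\vdash$ is not protoalgebraic.
\end{proof}

\section{Upper bounds}\label{Sec:Upper}

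As inputs, finite algebras and matrices are of finite type and are given by their operation tables. In this section $\pr{\A,F}$ is a finite reduced matrix and $\vdash$ is its logic. Let $\T_1$ and $\T_2$ be the algebras of unary and binary term functions of $\A$. We use formulas in $x$, or in $x$ and $y$, as names for their elements.

We treat one more class. A logic is \emph{order algebraizable} \cite{Ra13} if there are a set $\Delta(x,y)$ of formulas and a set $\btau(x)$ of inequalities such that, in every reduced model, $\Delta$ defines a partial order and $\btau$, read in that order, defines the designated set.

For a partial order $\leqslant$ on $A$, the identity included, put
\begin{align*}
\Delta_{\leqslant}&\coloneqq\{\varphi\in T_2:\varphi(a,b)\in F\text{ whenever }a\leqslant b\},\\
\btau_{\leqslant}&\coloneqq\{\pr{\varepsilon,\delta}\in T_1\times T_1:\varepsilon(a)\leqslant\delta(a)\text{ for all }a\in F\}.
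\end{align*}
Note that $\btau_{=}$ is a congruence of $\T_1$. Call $\Sigma\subseteq T_1$ \emph{closed} if it is a union of blocks of $\btau_=$ and contains every $\varphi\in T_1$ such that $\Sigma\vdash\varphi$. Let $\Sigma_0$ be the least closed set. Items 1 and 2 below are essentially in \cite[Lemma 2.4]{Mor19}.

\begin{Lemma}\label{Lem:Tests}
The logic $\vdash$ is
\begin{enumerate}[\normalfont 1.]
\item protoalgebraic iff $x,\Delta_=(x,y)\vdash y$;
\item equivalential iff $\Delta_=$ defines the identity in $\pr{\A,F}$;
\item truth-equational iff $x\in\Sigma_0$;
\item order algebraizable iff, for some partial order $\leqslant$ on $A$, the set $\Delta_\leqslant$ defines $\leqslant$ in $\pr{\A,F}$ and the set $\btau_\leqslant$, read as inequalities, defines $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. A logic is protoalgebraic iff $\emptyset\vdash\Delta(x,x)$ and $x,\Delta(x,y)\vdash y$ for some set $\Delta(x,y)$ \cite[Chapter 6]{Font16}. The largest set with the first property is $\Delta_=$.

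2. A set witnessing equivalentiality defines the identity in $\pr{\A,F}$. It is therefore contained in $\Delta_=$, which then defines the identity too. The converse is Lemma \ref{Lem:Top}.

3. Suppose that $\btau$ witnesses truth-equationality. It defines $F$ in $\A$, so $\btau\subseteq\btau_=$. Since $\Sigma_0$ is closed and $\vdash$ is invariant under substitutions, $\pr{\T_1,\Sigma_0}$ is a model whose Leibniz congruence contains $\btau_=$. Thus the block of $x$ satisfies $\btau$ in the reduction of this model, and so $x\in\Sigma_0$.

Conversely, suppose that $x\in\Sigma_0$. Let $\btau(x)$ consist of all equations satisfied in $\A$ by every element of $F$, and let $\pr{\C,G}$ be a reduced model. For $\varepsilon\approx\delta$ in $\btau$, every rule $x,\varphi(\varepsilon(x),\vec z\,)\vdash\varphi(\delta(x),\vec z\,)$ is valid. As $\btau$ is symmetric, (\ref{Eq:Leibniz}) shows that every element of $G$ satisfies $\btau$. On the other hand, if $c\in C$ satisfies $\btau$, then $\varphi^{\C}(c)$ depends only on the $\btau_=$-block of $\varphi^{\A}$. Hence $\{\varphi\in T_1:\varphi^{\C}(c)\in G\}$ is well defined and closed. It therefore contains $x$, that is, $c\in G$.

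4. Witnesses $\Delta$ and $\btau$ define in $\pr{\A,F}$ an order $\leqslant$ and the set $F$. Then $\Delta\subseteq\Delta_\leqslant$ and $\btau\subseteq\btau_\leqslant$, so the larger sets also define $\leqslant$ and $F$. Conversely, assume the stated condition. By Lemma \ref{Lem:Top}, $\Delta_\leqslant(x,y)\cup\Delta_\leqslant(y,x)$ defines the identity in every reduced model. So the relation defined there by $\Delta_\leqslant$ is reflexive and antisymmetric. It is transitive because $\Delta_\leqslant(x,y),\Delta_\leqslant(y,z)\vdash\Delta_\leqslant(x,z)$. Finally, $\btau_\leqslant$ defines the designated set because $x$ is interderivable with $\bigcup_{\pr{\varepsilon,\delta}\in\btau_\leqslant}\Delta_\leqslant(\varepsilon(x),\delta(x))$.
\end{proof}

\begin{Lemma}\label{Lem:Upper}
For each of the five levels, and for the class of order algebraizable logics, membership of the logic of a finite reduced matrix is decidable in \EXP.
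\end{Lemma}

\begin{proof}
Let $N$ be the length of the input and $n=|A|$. If $n=1$, the answer depends only on whether $F$ is empty. Otherwise all arities are at most $N$. Also $n\leqslant N$, since a reduced matrix with more than two elements has an operation of positive arity. So $T_1$ and $T_2$ have at most $N^{N^2}$ elements, and can be generated from the projections in exponential time.

A rule in two variables is tested on $n^2$ assignments. The set $\Sigma_0$ is reached from $\emptyset$ in at most $|T_1|$ rounds of adding consequences and completing blocks. There are at most $2^{n^2}$ orders on $A$. Thus the four conditions of Lemma \ref{Lem:Tests} can be checked in exponential time. The two remaining levels are intersections of those already treated.
\end{proof}

\section{The construction}\label{Sec:Construction}

Fix a finite algebra $\A$ whose basic operations have arity $1$, $2$ or $3$, and a map $h\colon A\to A$. Adjoin to $\A$ an absorbing element $*\notin A$, so that a basic operation takes the value $*$ whenever one of its arguments is $*$.

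The algebra $\B$ has universe $B\coloneqq A\times(A\cup\{*\})$. It has an operation for each basic operation $f$ of $\A$, and two new ones, a \emph{reset} $\reset$ and an \emph{equality test} $\test$:
\begin{align*}
f(\pr{a_1,b_1},\dots,\pr{a_k,b_k})&\coloneqq\pr{a_1,f(b_1,\dots,b_k)},\\
\reset(\pr{a,b})&\coloneqq\pr{a,a},\\
\test(p,q,\pr{a,b})&\coloneqq
\begin{cases}
\pr{a,b}&\text{if }p=q,\\
\pr{a,*}&\text{if }p\ne q.
\end{cases}
\end{align*}
The designated set is the graph of $h$,
\[
H\coloneqq\{\pr{a,h(a)}:a\in A\}.
\]
No pair $\pr{a,*}$ is designated. Therefore $\emptyset\ne H\ne B$ and, for all $p,q\in B$ and $s\in H$,
\begin{equation}\label{Eq:Test}
\test(p,q,s)\in H\iff p=q.
\end{equation}

\begin{Lemma}\label{Lem:Reduced}
The matrix $\pr{\B,H}$ is reduced, and can be computed from $\pr{\A,h}$ in polynomial time.
\end{Lemma}

\begin{proof}
Fix $s\in H$. If $p\ne q$, then by (\ref{Eq:Test}) the polynomial $\test(p,x,s)$ sends $p$ into $H$ and $q$ outside $H$. So the matrix is reduced, by (\ref{Eq:Leibniz}). Only two operations have been added, and each table has at most $|B|^3\leqslant 8|A|^6$ entries, given by the formulas above.
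\end{proof}

\section{Hardness results}\label{Sec:Hardness}

As in \cite{Mor19}, we reduce from the following version of clone membership.
\begin{itemize}
\item \GenClo: given a finite algebra $\A$ with basic operations of arity $1$, $2$ or $3$, and a map $h\colon A\to A$, is $h$ a term function of $\A$?
\end{itemize}

\begin{Theorem}\label{Thm:Clone}
\GenClo\ is hard for \EXP.
\end{Theorem}

Hardness of clone membership is due to Friedman (unpublished) and to Bergman, Juedes and Slutzki \cite{BJS99}, with a correction by Ma\v sulovi\'c \cite{Ma08}; see \cite{Je19} for the history. The restricted version is obtained in \cite{Mor19} by inspecting the proof in \cite{BJS99}. To spare the reader this inspection, we prove it in the Appendix.

\begin{Lemma}\label{Lem:Main}
Let $\pr{\A,h}$ be an input of \GenClo, and let $\vdash$ be the logic of $\pr{\B,H}$. The following are equivalent:
\begin{enumerate}[\normalfont (i)]
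\item $\vdash$ is algebraizable.
\item $\vdash$ is protoalgebraic or truth-equational.
\item $\vdash$ has a theorem.
\item $h$ is a term function of $\A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The implication (i)$\Rightarrow$(ii) holds by definition, and (ii)$\Rightarrow$(iii) is Lemma \ref{Lem:Bottom}.

(iii)$\Rightarrow$(iv): We claim that for every formula $\varphi(x)$ of $\B$ there is a term $t(x)$ of $\A$ such that
\begin{equation}\label{Eq:Claim}
\varphi^{\B}(\pr{a,a})\in\{\pr{a,t^{\A}(a)},\ \pr{a,*}\}\quad\text{for all }a\in A.
\end{equation}
We argue by induction, writing $t_i$ for the term already found for $\varphi_i$.
\begin{itemize}
\item If $\varphi$ is $x$ or $\reset(\varphi_1)$, its value is $\pr{a,a}$. Take $t=x$.
\item If $\varphi=f(\varphi_1,\dots,\varphi_k)$, take $t=f(t_1,\dots,t_k)$. The value of $\varphi$ is $\pr{a,*}$ if this is the value of some $\varphi_i$, and is $\pr{a,t^{\A}(a)}$ otherwise.
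\item If $\varphi=\test(\varphi_1,\varphi_2,\varphi_3)$, its value is that of $\varphi_3$ or is $\pr{a,*}$. Take $t=t_3$.
\end{itemize}
Now take a theorem and identify its variables, obtaining a theorem $\varphi(x)$. The left side of (\ref{Eq:Claim}) then lies in $H$ for every $a$, which forces $t^{\A}(a)=h(a)$.

(iv)$\Rightarrow$(i): Let $t(x)$ represent $h$, and put $\top(x)\coloneqq t(\reset(x))$. For every $\pr{a,b}\in B$,
\[
\top^{\B}(\pr{a,b})=t^{\B}(\pr{a,a})=\pr{a,h(a)}.
\]
Hence the equation $x\approx\top(x)$ defines $H$ and, by (\ref{Eq:Test}), the formula $\test(x,y,\top(x))$ defines the identity in $\pr{\B,H}$. By Lemma \ref{Lem:Top}, $\vdash$ is algebraizable.
\end{proof}

The main theorem follows.

\begin{Theorem}[Moraschini]\label{Thm:Hard}
Let $\mathsf K$ be the class of algebraizable, weakly algebraizable, equivalential, protoalgebraic or truth-equational logics. It is hard for \EXP\ to decide, given a finite reduced matrix of finite type, whether its logic is in $\mathsf K$.
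\end{Theorem}

\begin{proof}
Membership in $\mathsf K$ is implied by condition (i) of Lemma \ref{Lem:Main} and implies condition (ii). So the logic of $\pr{\B,H}$ is in $\mathsf K$ iff $h$ is a term function of $\A$. By Lemma \ref{Lem:Reduced}, the map $\pr{\A,h}\mapsto\pr{\B,H}$ is a polynomial-time many-one reduction of \GenClo\ to our problem. Apply Theorem \ref{Thm:Clone}.
\end{proof}

\begin{Corollary}\label{Cor:Complete}
The five problems of Theorem \ref{Thm:Hard}, and the corresponding problem for order algebraizable logics, are complete for \EXP.
\end{Corollary}

\begin{proof}
By Lemma \ref{Lem:Upper} and Theorem \ref{Thm:Hard}, only the hardness of the last problem remains. An algebraizable logic is order algebraizable, with the identity as the order. An order algebraizable logic has a theorem: otherwise $\pr{\bm 1,\emptyset}$ would be a reduced model, and no set of inequalities defines $\emptyset$ in it. So order algebraizability lies between conditions (i) and (iii) of Lemma \ref{Lem:Main}, and the same reduction applies.
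\end{proof}

The truth-equational case of Corollary \ref{Cor:Complete} settles the first of the problems listed in \cite{Mor19}. The fourth asks about matrices with a single designated element. Our construction does not address it, since $H$ has as many elements as $A$.

\section{Appendix}

We derive Theorem \ref{Thm:Clone} from the theorem of Chandra, Kozen and Stockmeyer \cite{CKS81} that \EXP\ is the class of languages accepted by alternating Turing machines in polynomial space. The technique of following each tape cell separately is well known (compare \cite{Ko77,BJS99}), and no novelty is claimed for it.

\begin{proof}[Proof of Theorem \ref{Thm:Clone}]
Fix a one-tape alternating machine that, on input $w$, uses only the cells $1,\dots,m$, where $m$ is a polynomial in $|w|$. We may assume that it has two moves, possibly equal, for each non-halting state and scanned symbol. We may also assume that it clears the tape and parks the head before accepting, so that there is just one accepting halting configuration $U$. Let $V$ be the initial configuration on $w$. Write a configuration as $C=\pr{C_0,\dots,C_m}$, where $C_0$ is the pair of state and head position, and $C_1,\dots,C_m$ are the tape symbols. Let $S$ be the set of possible entries.

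An \emph{instruction} $\rho$ consists of a state $q$, a cell $j$, a symbol $s$, and moves $\mu,\nu$ for $q$ and $s$ that keep the head within $1,\dots,m$ when made at $j$. If $q$ is universal, $\mu$ and $\nu$ are the two available moves; if $q$ is existential, $\mu=\nu$. Write $\rho(D,E)=C$ when $C$ has state $q$ and scans $s$ in cell $j$, and $\mu,\nu$ turn $C$ into $D,E$ respectively. Let $W$ be the closure of $\{U\}$ under these partial operations. By the definition of alternation, $w$ is accepted iff $V\in W$.

Each $\rho$ acts coordinatewise, through partial binary operations $\rho_0,\dots,\rho_m$ on $S$:
\begin{itemize}
\item $\rho_0$ is defined only on the two state-position pairs produced by $\mu$ and $\nu$, with value $\pr{q,j}$;
\item $\rho_j$ is defined only on the two symbols written by $\mu$ and $\nu$, with value $s$;
\item every other $\rho_i$ is defined only on equal arguments, with $\rho_i(b,b)=b$.
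\end{itemize}
That is, $\rho(D,E)$ is defined iff all $\rho_i(D_i,E_i)$ are, and these are then its entries.

Let $A\coloneqq(\{0,\dots,m\}\times S)\cup\{\bot\}$. For a configuration $C$, define $\widehat C\colon A\to A$ by $\pr{i,b}\mapsto\pr{i,C_i}$ and $\bot\mapsto\bot$. The basic operations of $\A$ are $\widehat U$ and, for each instruction $\rho$, a binary operation $f_\rho$ given by
\[
f_\rho(\pr{i,b},\pr{i,c})\coloneqq\pr{i,\rho_i(b,c)}\quad\text{if $\rho_i(b,c)$ is defined},
\]
with value $\bot$ in all other cases. Put $h\coloneqq\widehat V$. There are $O(m)$ instructions and $O(m^2)$ elements, so $\pr{\A,h}$ is computable in polynomial time. We show that $V\in W$ iff $h$ is a term function of $\A$.

If $\rho(D,E)=C$, then $f_\rho(\widehat D(x),\widehat E(x))=\widehat C(x)$. So $\widehat C$ is a term function for every $C\in W$, which gives one direction.

For the other, let $t(x)$ be a term with $t(\pr{i,U_i})\ne\bot$ for all $i$. We show by induction that there is $C\in W$ with $t(\pr{i,U_i})=\pr{i,C_i}$ for all $i$. The hypothesis passes to subterms, because $\bot$ is absorbing. If $t$ is $x$ or $\widehat U(t_1)$, take $C=U$. If $t=f_\rho(t_1,t_2)$, and $D,E\in W$ correspond to $t_1,t_2$, then every $\rho_i(D_i,E_i)$ is defined, and we take $C=\rho(D,E)$. When $t$ represents $h$, this $C$ is $V$, so $V\in W$.
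\end{proof}

\end{document}
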